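\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem*{mainI}{Theorem I}
\newtheorem*{mainII}{Theorem II}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{redrule}{Reduction Rule}

\newcommand{\tw}{\operatorname{\mathbf{tw}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\planarF}{\textsc{Planar-$\F$-Deletion}}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}

\title{Linear kernels and single-exponential algorithms\\ by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A treewidth-modulator is a set of vertices whose deletion leaves a graph of
bounded treewidth. Kim, Langer, Paul, Reidl, Rossmanith, Sau, and Sikdar turned
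such sets into protrusion decompositions and derived two theorems. We give
simpler proofs of both, at full strength.

The first theorem provides a linear kernel on $H$-topological-minor-free graphs
for every treewidth-bounding problem with finite integer index. Our proof uses
no protrusion decomposition. It deletes the modulator and a small fraction of
the other vertices, so that only components of constant size remain, and counts
these components. A reduced \YES-instance on $n$ vertices then satisfies
$n\le O(k)+n/2$.

The second theorem solves \planarF{} in time $2^{O(k)}\cdot n^2$, even if $\F$
contains disconnected graphs. Here the same counting lemmas allow us to dispense
with least common ancestors and with extremal bounds for clique minors, and
rooted minors take the place of a construction of test sets from tree automata.
\end{abstract}

\section{Introduction}

An instance of a parameterized graph problem consists of an $n$-vertex graph $G$
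and an integer $k$. There are two standard ways to exploit a small value of $k$.
One may look for a \emph{kernel}, which shrinks the instance in polynomial time
to an equivalent one of size bounded in terms of $k$. One may also look for an
algorithm with running time $f(k)\cdot n^{O(1)}$ for a slowly growing $f$. Kim
\emph{et al.}~\cite{KLPRRSS} proved a general theorem of each kind, and this
article is about their proofs.

\paragraph{Linear kernels.}
The linear kernel of Alber \emph{et al.}~\cite{AFN} for planar
\textsc{Dominating Set} led to meta-theorems for graphs of bounded genus, by
Bodlaender \emph{et al.}~\cite{BFLPST}, and for graphs excluding a minor, by
Fomin \emph{et al.}~\cite{FLST}. The first main result of~\cite{KLPRRSS} reaches
graphs excluding a topological minor. Its terms are defined in
Section~\ref{sec:prelim}.

\begin{mainI}[Kim \emph{et al.}~\cite{KLPRRSS}]
For every graph $H$, each parameterized graph problem that is treewidth-bounding
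and has finite integer index on the $H$-topological-minor-free graphs has a
linear kernel on this class.
\end{mainI}

The proof in~\cite{KLPRRSS} builds a \emph{protrusion decomposition}: a core of
$O(k)$ vertices to which $O(k)$ pieces of bounded treewidth are attached, each
at boundedly many vertices. The core is obtained from a treewidth-modulator $X$
by marking bags of a tree-decomposition of $G-X$. Some bags are marked because a
subgraph below them has many neighbors in $X$, and others because they are least
common ancestors of marked bags. The later treatments that we know
of~\cite{KST,BHJK,SW} also pass through protrusion decompositions.

We show that the kernel does not require a core of size $O(k)$. A core of size
$|X|+\varepsilon n$ is enough, because in an upper bound on $n$ a small multiple
of $n$ can be moved to the other side. Such a core is easy to find, and it can
be chosen so that all remaining components have constant size. Some components
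will have too many neighbors to be reduced. We leave them alone, since together
they contain at most $O(|X|)+n/4$ vertices.

\paragraph{Single-exponential algorithms.}
Fix a finite family $\F$ of graphs, at least one of which is planar. Call
$S\subseteq V(G)$ a \emph{solution} for $G$ if no member of $\F$ is a minor of
$G-S$.
\begin{quote}
\planarF\\
\textbf{Input:} A graph $G$ and an integer $k\ge0$, the parameter.\\
\textbf{Question:} Is there a solution for $G$ with at most $k$ vertices?
\end{quote}
Special cases include \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}.
Fellows and Langston~\cite{FL} showed non-constructively that the problem is
fixed-parameter tractable. Fomin \emph{et al.}~\cite{FLMS} achieved
$f(k)=2^{O(k)}$ when all members of $\F$ are connected. The second main result
of~\cite{KLPRRSS} has no such restriction.

\begin{mainII}[Kim \emph{et al.}~\cite{KLPRRSS}]
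There is a deterministic algorithm for \planarF{} with running time
$2^{O(k)}\cdot n^2$.
\end{mainII}

For this theorem we keep the branching scheme of~\cite{KLPRRSS}, which does need
a core of size $O(k)$, and simplify its two main ingredients. The core comes
from one greedy rule, analyzed by counting edges. The partial solutions outside
the core are classified directly by their rooted minors.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes terminology and states the classical results that
we use. Section~\ref{sec:count} contains three short lemmas on components.
Theorems~I and~II are proved in Sections~\ref{sec:kernel} and~\ref{sec:algo},
which are independent of each other. Section~\ref{sec:concl} discusses the
constants.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. For
$A\subseteq V(G)$, the set $N(A)$ of \emph{neighbors} of $A$ consists of the
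vertices outside $A$ that are adjacent to a vertex of $A$. A vertex set is
\emph{connected} if it induces a connected subgraph, and we identify components
with their vertex sets. Sort the components of $G-Y$ into classes according to
their neighborhoods in $G$. The union of one class is a \emph{cluster} of $G-Y$.

A \emph{model} of $H$ in $G$ assigns disjoint connected \emph{branch sets} to
the vertices of $H$, with an edge between the sets of any two adjacent vertices.
If a model exists, then $H$ is a \emph{minor} of $G$. If $G$ contains a
subdivision of $H$, then $H$ is a \emph{topological minor} of $G$. We call $G$
\emph{$d$-sparse} if each of its non-empty topological minors has a vertex of
degree at most $d$.

\begin{proposition}[Mader~\cite{Mader}]\label{prop:mader}
For every graph $H$ there is an integer $d$ such that all
$H$-topological-minor-free graphs are $d$-sparse.
\end{proposition}

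\subsection{Kernels and treewidth}

A \emph{parameterized graph problem} $\Pi$ is an isomorphism-closed set of pairs
$(G,k)$ with $k\ge0$, its \YES-instances. Pairs with $k<0$ count as
\NO-instances. A \emph{linear kernel} on a class $\G$ is a polynomial-time
algorithm that maps each $(G,k)$ with $G\in\G$ to an equivalent instance
$(G',k')$ with $G'\in\G$, where $k'$ and the numbers of vertices and edges of
$G'$ are $O(k)$.

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node
of a tree, so that every edge lies in a bag and the bags containing any given
vertex form a non-empty subtree. We have $\tw(G)<t$ when this is possible with
bags of size at most $t$. Treewidth does not increase under taking minors, and a
non-empty graph with $\tw(G)<t$ has a vertex of degree less than $t$. Such a
graph is therefore $t$-sparse and has at most $t|G|$ edges.

\begin{definition}[Treewidth-bounding~\cite{KLPRRSS}]
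A \emph{$t$-modulator} of $G$ is a set $X\subseteq V(G)$ with $\tw(G-X)<t$. A
problem is \emph{treewidth-bounding} on $\G$ if there are integers $a,t\ge1$
such that, for every \YES-instance $(G,k)$ with $G\in\G$, the graph $G$ has a
$t$-modulator of size at most $a(k+1)$.
\end{definition}

The next two results are needed only for Theorem~II.

\begin{proposition}[Robertson and Seymour~\cite{RS5}]\label{prop:grid}
From a planar graph $H$ one can compute an integer $t$ such that every graph
without an $H$-minor has treewidth less than~$t$.
\end{proposition}

\begin{proposition}[\cite{Bod,Cou,ALS,BPT}]\label{prop:mso}
Fix an integer $w$ and a monadic second-order (MSO) formula $\varphi(Q)$ about a
vertex set $Q$ in a graph with a fixed number of labeled vertices. In linear
time one can decide whether a given graph has treewidth less than $w$. If it
does, one can also find, in linear time, a tree-decomposition with bags of size
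at most $w$, and either find a smallest set $Q$ satisfying $\varphi$ or report
that there is none.
\end{proposition}

\subsection{Boundaried graphs and finite integer index}

A \emph{$b$-boundaried graph} has $b$ distinct \emph{boundary} vertices, labeled
$1,\dots,b$. Two such graphs $B$ and $D$ are glued into a graph $B\oplus D$ by
identifying equally labeled vertices and merging parallel edges.

\begin{definition}[Finite integer index~\cite{BvF,KLPRRSS}]
Two $b$-boundaried graphs $B,B'$ from $\G$ are \emph{equivalent} if there is an
integer $\Delta$, a \emph{shift} from $B$ to $B'$, such that for every
$b$-boundaried graph $D$ and every integer $k$,
\[
B\oplus D\in\G\iff B'\oplus D\in\G,\qquad
(B\oplus D,k)\in\Pi\iff(B'\oplus D,k+\Delta)\in\Pi .
\]
The problem $\Pi$ has \emph{finite integer index} on $\G$ if, for each $b\ge0$,
there are finitely many equivalence classes.
\end{definition}

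The following consequence is standard~\cite{BFLPST,KLPRRSS}. We include its
proof.

\begin{lemma}\label{lem:rep}
Let $\Pi$ have finite integer index on $\G$. For every $r$ there is an integer
$p\ge1$ such that each boundaried graph $B$ from $\G$ with at most $r$ boundary
vertices is equivalent to a graph $B'$ with at most $p$ vertices, with a shift
$\Delta\le0$ from $B$ to $B'$.
\end{lemma}

\begin{proof}
Only finitely many classes are involved, so it suffices to find one $B'$ that
serves a whole class. If no member of the class can be glued into a
\YES-instance, any member will do, with shift $0$. Otherwise fix $D$ such that
$\kappa(B)=\min\{k:(B\oplus D,k)\in\Pi\}$ exists for one member $B$, and hence
for all. Choose $B'$ to minimize the non-negative integer $\kappa$. The shift
from $B$ to $B'$ is then $\kappa(B')-\kappa(B)\le0$.
\end{proof}

\section{Counting components}\label{sec:count}

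The three lemmas of this section are elementary and known. The first breaks a
graph of bounded treewidth into small components; see~\cite{DW,KU} for sharper
forms.

\begin{lemma}\label{lem:fragment}
If $\tw(G)<t$ and $s\ge1$, then there is a set $Z$ of at most $t|G|/s$ vertices
such that every component of $G-Z$ has at most $s$ vertices.
\end{lemma}

\begin{proof}
We use induction on $|G|$, taking $Z=\emptyset$ if $|G|\le s$. Otherwise root a
tree-decomposition with bags of size at most $t$. Take a deepest node such that
the union $U$ of the bags in its subtree has more than $s$ vertices, and let $B$
be its bag. Each component of $G[U\setminus B]$ has all its neighbors in $B$. It
also lies in the bags of the subtree of a single child, so it has at most $s$
vertices. Add $B$ to the set given by induction for $G-U$. The result has at
most $t+t(|G|-s)/s=t|G|/s$ vertices.
\end{proof}

In the other two lemmas, $Y$ is any vertex set of a graph $G$, and
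$C_1,\dots,C_m$ are disjoint connected subsets of $V(G)\setminus Y$.

\begin{lemma}\label{lem:edges}
If $\tw(G)<t$, then $\sum_{i=1}^m|N(C_i)\cap Y|\le t(m+|Y|)$.
\end{lemma}

\begin{proof}
Contract each $C_i$ to a vertex and delete all other vertices outside $Y$. The
sum counts distinct edges of this minor, which has $m+|Y|$ vertices and
treewidth less than $t$.
\end{proof}

The last proof is the constriction argument of Kim \emph{et al.}~\cite{KLPRRSS}.

\begin{lemma}\label{lem:nbhd}
If $G$ is $d$-sparse, then
\begin{enumerate}
\item[(a)] at most $d|Y|$ of the sets $C_i$ have more than $d+1$ neighbors in
$Y$; and
\item[(b)] there are at most $(d+2^d)|Y|+1$ distinct sets $N(C_i)\cap Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the edgeless graph $J$ on $Y$ and consider the sets $C_i$ in turn. If
$N(C_i)\cap Y$ is not a clique of $J$, add one of its missing edges to $J$ and
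call $C_i$ \emph{used}. Each edge of $J$ corresponds to a path in $G$ through
its own set $C_i$, so $J$ is a topological minor of $G$. By repeatedly removing
a vertex of minimum degree, order $Y$ so that each vertex has at most $d$ later
neighbors in $J$.

Then $J$ has at most $d|Y|$ edges, so at most $d|Y|$ sets are used. For every
unused set, $N(C_i)\cap Y$ is a clique of $J$. A non-empty clique consists of
its first vertex and some later neighbors of that vertex. Hence cliques have at
most $d+1$ vertices, and there are at most $2^d|Y|+1$ of them, counting the
empty one.
\end{proof}

\section{Linear kernels when a topological minor is excluded}\label{sec:kernel}

Let $\G$ be the class of $H$-topological-minor-free graphs, with $d$ as in
Proposition~\ref{prop:mader}. Let $\Pi$ have finite integer index on $\G$ and be
treewidth-bounding on $\G$ with constants $a$ and $t$. Put
\[
r=(d+1)+(t+4t^2)\qquad\text{and}\qquad c=d+2^d .
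\]
Let $p$ be given by Lemma~\ref{lem:rep} for this $r$, and finally put
$s=4t(1+cp)$. We call a set $A\subseteq V(G)$ \emph{reducible} if
\[
p<|A|\le p+s\qquad\text{and}\qquad|N(A)|\le r .
\]

\begin{redrule}
Given an instance $(G,k)$ with $G\in\G$ and a reducible set $A$, write
$G=B\oplus D$, where $B=G[A\cup N(A)]$ and $D=G-A$ both have boundary $N(A)$.
Take $B'$ and $\Delta$ from Lemma~\ref{lem:rep}, and pass to the instance
$(B'\oplus D,k+\Delta)$.
\end{redrule}

The size of a reduced instance is bounded by the following count.

\begin{theorem}\label{thm:size}
Let $G$ be a $d$-sparse graph with $n$ vertices and a $t$-modulator $X$. If $G$
has no reducible set, then $n\le2(1+cp+ds)|X|+2p$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fragment} to $G-X$ to obtain a set $Z$ with $|Z|\le tn/s$,
and put $Y=X\cup Z$. Each component of $G-Y$ has at most $s$ vertices. By the
choice of $r$, it is of at least one of three kinds.
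\begin{enumerate}
\item \emph{Components with more than $d+1$ neighbors in $X$.} There are at most
$d|X|$ of them, by Lemma~\ref{lem:nbhd}(a) applied to $G$ and $X$. They contain
at most $ds|X|$ vertices.

\item \emph{Components with more than $t+4t^2$ neighbors in $Z$.} If there are
$m$ of them, Lemma~\ref{lem:edges} applied to $G-X$ and $Z$ gives
$(t+4t^2)m\le t(m+|Z|)$. Thus $m\le|Z|/(4t)\le n/(4s)$, and they contain at most
$n/4$ vertices.

\item \emph{Components with at most $r$ neighbors.} They form at most $c|Y|+1$
clusters, by Lemma~\ref{lem:nbhd}(b). Each of these clusters has at most $p$
vertices. Otherwise, collecting its components one by one until their total size
first exceeds $p$ would produce a reducible set.
\end{enumerate}
Adding up, and using $(1+cp)|Z|\le(1+cp)tn/s=n/4$, we obtain
\[
n\;\le\;|Y|+ds|X|+\frac n4+p(c|Y|+1)\;\le\;(1+cp+ds)|X|+p+\frac n2 .\qedhere
\]
\end{proof}

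\begin{proof}[Proof of Theorem I]
Apply the rule as long as possible. By Lemma~\ref{lem:rep}, each application
yields an equivalent instance whose graph lies in $\G$ and has fewer vertices,
and whose parameter is no larger. A reducible set is found by trying all sets of
at most $p+s$ vertices. Since $B$ has at most $p+s+r$ vertices, the pair
$(B',\Delta)$ is read from a finite table built into the algorithm. The whole
process therefore takes polynomial time.

Let $(G',k')$ be the final instance. If $k'<0$ or
$|G'|>2(1+cp+ds)\,a(k'+1)+2p$, then it is a \NO-instance, in the second case by
Theorem~\ref{thm:size}, and we return a fixed \NO-instance. Otherwise we return
$(G',k')$, which has $k'\le k$, has $O(k)$ vertices, and has at most $d|G'|$
edges.
\end{proof}

As in~\cite{KLPRRSS}, the theorem asserts that a kernel exists for each $\Pi$
and $H$. It does not say how to compute the table from a description of $\Pi$.

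\subsection{A comparison with earlier proofs}

The proof above shares Lemmas~\ref{lem:rep} and~\ref{lem:nbhd} with the original
one. It omits the bag marking algorithm, the closure under least common
ancestors, and the analysis of the resulting decomposition. These are also
needed in the most compact account known to us, by Kim, Serna, and
Thilikos~\cite[Lemma~2]{KST}, which imports them from~\cite{KLPRRSS}. Their
place is taken by Lemmas~\ref{lem:fragment} and~\ref{lem:edges}, applied to
$G-X$ with no regard to how $X$ is attached.

The algorithmic part shrinks as well. The pieces of a protrusion decomposition
can be arbitrarily large, so the kernel of~\cite{KLPRRSS} has to find a large
protrusion, compute a tree-decomposition of it, and cut out a protrusion of
bounded size. Theorem~\ref{thm:size} yields a set of bounded size at once. Our
kernel never computes a tree-decomposition, and is simply a finite list of
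replacement rules in the tradition of~\cite{ACPS,BvF}.

Related counts occur in other settings. Dvo\v{r}\'ak and Norin~\cite{DN} break a
graph into small components in order to find an island, a small set in which
each vertex has few outside neighbors. Closest to Theorem~\ref{thm:size} is the
work of Chudnovsky, Reinald, and Thomass\'e~\cite{CRT}. They count neighborhoods
to find many large protrusions in graphs of bounded treewidth, and in certain
sparse graphs without many pairwise non-adjacent models of a planar graph. In
our setting, the count works because the bounds of Lemma~\ref{lem:nbhd} do not
depend on the sizes of the sets $C_i$. This allows $r$, and with it $p$, to be
fixed before $s$.

\section{A single-exponential algorithm for Planar-$\F$-Deletion}\label{sec:algo}

Let $h$ be the largest number of vertices of a member of $\F$. By
Proposition~\ref{prop:grid}, we can fix $t\ge1$ such that every solution is a
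$t$-modulator. Put $\rho=2t^2+2t$.

Following~\cite{KLPRRSS}, we use the iterative compression technique of Reed
\emph{et al.}~\cite{RSV}, so a solution $X$ of size at most $k+1$ will be at
hand. Subsection~\ref{sec:sweep} enlarges $X$ so that all remaining components
have few neighbors. Subsection~\ref{sec:profile} finds a constant number of
candidate partial solutions in each cluster, and Subsection~\ref{sec:final}
tries all combinations.

\subsection{Enlarging the modulator}\label{sec:sweep}

\begin{lemma}\label{lem:sweep}
Given a graph $G$ and a $t$-modulator $X$, one can compute in linear time a set
$Y\supseteq X$ such that
\begin{enumerate}
\item[(a)] every component of $G-Y$ has at most $\rho$ neighbors; and
\item[(b)] $|Y|\le2|X|+2t|S|$ for every $t$-modulator $S$ disjoint from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute a rooted tree-decomposition of $G-X$ with bags of size at most $t$. The
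\emph{top bag} of a vertex is the bag nearest to the root that contains it. List
the vertices of $G-X$ as $v_1,v_2,\dots$ by non-increasing depth of their top
bags. If $C$ is a connected set in $G-X$ with last vertex $v_i$, its
\emph{exits} are its neighbors $v_j$ with $j>i$. All exits lie in the top bag of
$v_i$. Indeed, the bags meeting $C$ form a subtree rooted at that bag, and an
exit occurs in this subtree but has a top bag no deeper than the root of the
subtree.

Start with $T=Z=\emptyset$. For $i=1,2,\dots$, skip $v_i$ if it is in $Z$.
Otherwise let $C_i$ be the component of $G[\{v_1,\dots,v_i\}\setminus Z]$ that
contains $v_i$, and apply one rule:
\begin{quote}
if $|N(C_i)|>\rho$, add $v_i$ to $T$ and add the exits of $C_i$ to $Z$.
\end{quote}
Here neighbors are counted in $G$. Return $Y=X\cup Z\cup T$. Each use of the
rule adds vertices from a single bag, so $|Z\cup T|\le t|T|$.

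From step $i$ on, only vertices after $v_i$ enter $Z$. Hence $C_i$ avoids the
final set $Z$, and each of its neighbors is an exit or lies in $X\cup Z$. It
follows that the sets $C_i$ with $v_i\in T$ are components of $G-(X\cup Z)$. We
call them \emph{heavy}. They are distinct, since their last vertices are.

\smallskip\noindent\emph{Proof of (a).}
Let $C$ be a component of $G-Y$ with last vertex $v_i$, so that
$C\subseteq C_i$. If $C_i$ contained some $v_j\in T$, then $j<i$ and the
connected set $C_i$ would lie inside the heavy component $C_j$, which does not
contain $v_i$. Thus $C_i$ avoids $Y$, and $C=C_i$. As $v_i\notin T$, we have
$|N(C)|\le\rho$.

\smallskip\noindent\emph{Proof of (b).}
Suppose that $m$ heavy components avoid $S$, so that $|T|\le m+|S|$. Count their
neighbors in $X$ by Lemma~\ref{lem:edges} in $G-S$, and their neighbors in $Z$
by Lemma~\ref{lem:edges} in $G-X$. This gives
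\[
(2t^2+2t)m\;\le\;t(m+|X|)+t(m+|Z|)\;\le\;2tm+t|Y| ,
\]
so $tm\le|Y|/2$. Hence $|Y|\le|X|+t|T|\le|X|+t|S|+|Y|/2$.

\smallskip\noindent\emph{Running time.}
For each current component that is not heavy, store its list of at most $\rho$
neighbors, with a pointer to it from each of its exits. The set $C_i$ consists
of $v_i$ and the current components having $v_i$ as an exit, none of which is
heavy because $v_i\notin Z$. To obtain $N(C_i)$, merge their lists with $N(v_i)$
and drop the vertices of $\{v_1,\dots,v_i\}\setminus Z$. Each list is merged at
most once, so the total time is linear in the number of vertices and edges.
\end{proof}

\subsection{Partial solutions in a cluster}\label{sec:profile}

We classify partial solutions by a variant of the folios of Robertson and
Seymour~\cite{RS13}. Folios were applied to minor deletion on graphs of bounded
treewidth by Baste \emph{et al.}~\cite{BST}.

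\begin{definition}[Profile]
Let $W\subseteq V(G)$ and $B=N(W)$. The \emph{profile} of $Q\subseteq W$ is the
set of all graphs $K$ on a vertex set $B\uplus\{1,\dots,j\}$, with $0\le j\le h$,
that have a model in $G[(W\setminus Q)\cup B]$ in which the branch set of each
$b\in B$ contains $b$. A \emph{candidate list} for $W$ contains one smallest set
$Q\subseteq W$ of each profile that occurs.
\end{definition}

\begin{lemma}\label{lem:profile}
Let $W\subseteq V(G)$ and $B=N(W)$, where $\tw(G[W])<t$ and $|B|\le\rho$.
\begin{enumerate}
\item[(a)] A candidate list for $W$ has length bounded in terms of $\F$, and can
be computed in linear time.
\item[(b)] Let $Q,Q'\subseteq W$ have the same profile, and let
$P\subseteq V(G)\setminus(W\cup B)$. If $P\cup Q'$ is a solution, then so is
$P\cup Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label the vertices of $B$. The number of possible graphs $K$, and hence of
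profiles, is bounded in terms of $\rho$ and $h$. That $K$ belongs to the profile
of $Q$ is expressed in MSO by quantifying over its branch sets. That $Q$ has a
given profile is a Boolean combination of these formulas. Apply
Proposition~\ref{prop:mso} once per profile to $G[W\cup B]$, whose treewidth is
less than $t+\rho$.

(b) Suppose that $G-(P\cup Q)$ contains a model of some $F\in\F$. Intersect each
branch set with $W\cup B$ and take the components of the intersections. A
component that misses $B$ is a whole branch set, so there are at most $h$ of
these. Partition every other component into connected sets with exactly one
vertex of $B$ each. Contract all the sets so obtained, including the components
that miss $B$, and delete the vertices of $W$ that the model does not use.

This turns $G[(W\setminus Q)\cup B]$ into a graph $K$ in the profile of $Q$, and
it turns $G-(P\cup Q)$ into the union $G^*$ of $K$ and $G-(P\cup W)$. We
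contracted only within branch sets, so $F$ is a minor of $G^*$. Since $K$ is
also in the profile of $Q'$, the graph $G^*$ is a minor of $G-(P\cup Q')$. Thus
$P\cup Q'$ is not a solution.
\end{proof}

\subsection{Proof of Theorem II}\label{sec:final}

\begin{proof}
Insert the vertices of the input graph one at a time, maintaining a solution of
size at most $k$ for the graph built so far. If at some point there is none, the
answer is \NO. After an insertion, the old solution and the new vertex form a
solution $X$ of size at most $k+1$ for the current graph $G$. In particular, $G$
has at most $(k+1+t)n$ edges. It suffices to find a solution of size at most $k$
for $G$, if there is one, in time $2^{O(k)}\cdot n$. We try all choices in the
following procedure.
\begin{enumerate}
\item Choose $I\subseteq X$. Apply Lemma~\ref{lem:sweep} to $G-I$ and
$X\setminus I$ to obtain $Y$. Abandon the choice if $|Y|>2(k+1)+2tk$.
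\item Choose $I'\subseteq Y$ and put $G'=G-(I\cup I')$. Let $W_1,\dots,W_\ell$
be the clusters of $G'-(Y\setminus I')$, with neighborhoods taken in $G'$.
Abandon the choice if $\ell>k+(t+2^t)|Y|+1$.
\item Compute a candidate list for each $W_i$ in $G'$, and choose a member $Q_i$
of each list. Output $I\cup I'\cup Q_1\cup\dots\cup Q_\ell$ if it is a solution
for $G$ of size at most $k$.
\end{enumerate}
Each $W_i$ avoids $X$ and has at most $\rho$ neighbors in $G'$, so
Lemma~\ref{lem:profile} applies to it. The bounds on $|Y|$ and $\ell$ leave
$2^{O(k)}$ sequences of choices. Each takes time linear in the size of $G$: the
clusters are found by radix sorting the neighborhoods of the components, and the
final test uses Proposition~\ref{prop:mso}, since a solution must leave a graph
of treewidth less than $t$.

Now let $S$ be a solution of size at most $k$. The choice $I=S\cap X$ survives
Step~1 by Lemma~\ref{lem:sweep}(b), as $S\setminus X$ is a $t$-modulator of
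$G-I$. Next choose $I'=S\cap Y$. At most $k$ clusters meet $S$. Take one
component from each of the other clusters. These are disjoint connected sets in
the $t$-sparse graph $G-S$ with distinct neighborhoods in $Y\setminus S$. By
Lemma~\ref{lem:nbhd}(b), the choice survives Step~2.

The set $S\setminus(I\cup I')$ is a solution for $G'$ contained in
$W_1\cup\dots\cup W_\ell$, and this union contains no neighbor of any $W_i$. For
$i=1,\dots,\ell$ in turn, replace $S\cap W_i$ by the candidate with the same
profile. By Lemma~\ref{lem:profile}(b) the set remains a solution for $G'$, and
it does not grow. Hence some choice in Step~3 succeeds.
\end{proof}

The constant $t$ and all the formulas used can be computed from $\F$. The
algorithm is therefore constructive and uniform in $\F$, like the one
in~\cite{KLPRRSS}. There, this property comes from first constructing
representatives of all possible surroundings of a cluster, by means of tree
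automata and test sets. Profiles make that step unnecessary.

\section{Conclusions and further research}\label{sec:concl}

Both main theorems of~\cite{KLPRRSS} follow from counting components and their
neighbors. For Theorem~I, the only outside result used, beyond basic properties
of treewidth, is Mader's theorem.

The shorter proofs have a cost in the hidden constants. Our boundary sizes $r$
and $\rho$ are quadratic in $t$, whereas those of~\cite{KLPRRSS} are linear
in~$t$. It would be interesting to know whether an equally short count gives a
linear dependence. We also do not know whether the argument of
Theorem~\ref{thm:size} can replace Lemma~\ref{lem:sweep} in the proof of
Theorem~II. One obstacle is that \planarF{} need not have finite integer index
when $\F$ has a disconnected member~\cite{KLPRRSS}.

\end{document}
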